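\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\setlist[enumerate,1]{label={\rm(\roman*)},leftmargin=2em}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{{\mathbb{R}^N}}
\newcommand{\hole}{\mathscr{C}}
\newcommand{\I}{\mathcal{I}_t}
\newcommand{\E}{\mathcal{E}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1.}}

\begin{document}

\title{Sharp asymptotic behaviour of the heat equation in an exterior domain.\\ Bounded data in every dimension $N\ge 2$}
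\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Key words and phrases:} Heat equation, exterior domain, bounded initial data, optimal rates, heat kernel, Dirichlet, Neumann and Robin conditions.

\noindent\textbf{Mathematical Subject Classification 2020:} 35K05, 35K08, 35B40, 35C20.

\begin{abstract}
We compare bounded solutions of the heat equation in an exterior domain of $\RN$ with solutions in the whole space multiplied by a profile. For $N\ge3$ the largest possible error is $(\kappa+o(1))t^{-1/2}$, with an explicit constant $\kappa>0$. This removes the logarithm from the known bound for $N=3$ and shows that the rate is optimal. We also solve the two dimensional case. There, except for Neumann conditions, the profile depends on time and the error is $(\kappa_2+o(1))/\log t$, where $\kappa_2>0$ is a universal constant. No other profile gives a better rate. The hole may be Lipschitz or, for Dirichlet conditions, any compact set of positive capacity. As an application we obtain the optimal rate in the asymptotics of the heat kernel for $N\geq3$.
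\end{abstract}

\section{Introduction}

This paper concerns the large time behaviour of the bounded solutions of
\begin{equation}\label{eq:heat}
\left\{\begin{aligned}
u_t-\Delta u&=0 &&\text{in } \Omega\times(0,\infty),\\
B(u)&=0 &&\text{on } \partial\Omega\times(0,\infty),\\
u(\cdot,0)&=u_0 &&\text{in } \Omega.
\end{aligned}\right.
\end{equation}
Here $N\ge2$, the hole $\hole$ is compact, $\Omega=\RN\setminus\hole$ is connected, and $B$ stands for Dirichlet, Neumann or dissipative Robin conditions. We write $u=S(t)u_0$, and $U=S_\RN(t)u_0$ is the solution in $\RN$ whose initial datum is $u_0$ extended by zero.

For bounded data $U$ need not approach any particular function, and its orbit can be very complicated \cite{VZ}. The natural problem is therefore to express $u$ in terms of $U$ and to find the size of the error.

In the presence of a hole, integrable data are treated in \cite{Her,DR0,DR1,CGQ}. The asymptotic form of the Dirichlet heat kernel was found by Collet, Mart\'inez and San Mart\'in \cite{CMS} and made uniform by Uchiyama \cite{Uch}, and rates are given in \cite{Uch,CGQ}. Bounded data were studied by Dom\'inguez-de-Tena and Rodr\'iguez-Bernal. For smooth holes, $N\ge3$ and large $t$, they prove in \cite[Theorem 4.2]{DR2} that
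\begin{equation}\label{eq:old}
\|u(t)-\Phi\,U(t)\|_{L^\infty(\Omega)}\le C\|u_0\|_{L^\infty(\Omega)}
\begin{cases} t^{-1/2}\log t & \text{if } N=3,\\ t^{-1/2} & \text{if } N\geq4,\end{cases}
\end{equation}
where $\Phi$ is the harmonic function that satisfies the boundary conditions and tends to $1$ at infinity. They leave the case $N=2$ open. We know of no later improvement of \eqref{eq:old}, and of no lower bound.

Here we determine the exact size of the error in every dimension. The main tool is an approximation of the resolvent for small values of the spectral parameter, obtained by matching harmonic functions near the hole to a solution in $\RN$. Such matchings are classical, and so are low energy expansions of resolvents, see \cite{Mur,Vai} and, for the plane, \cite{CD1,CD2,SW}. Those expansions hold between weighted or localised spaces. The one we need holds from $L^\infty(\Omega)$ to $L^\infty(\Omega)$, with no decay of the data and no restriction on the position. The memory terms that appear for $N=2,3$ are of the type found in the heat kernel of a point interaction \cite{ABD}.

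The paper is arranged as follows. Section \ref{sec:prel} describes the setting and the harmonic functions that we use, and Section \ref{sec:res} contains the approximation of the resolvent. In Section \ref{sec:N3} we show that for $N\ge3$, $x\in\Omega$ and $t>0$,
\begin{equation}\label{eq:intro1}
|u(x,t)-\Phi(x)U(x,t)|\le \frac{C\,\|u_0\|_{L^\infty(\Omega)}}{(1+|x|)^{N-3}\,(1+|x|+\sqrt t)},
\end{equation}
see Theorem \ref{thm:point}. Thus the logarithm in \eqref{eq:old} is not needed. Theorem \ref{thm:exp} identifies the term of order $t^{-1/2}$, and from it we obtain in Theorem \ref{thm:kappa}
\begin{equation}\label{eq:intro2}
\lim_{t\to\infty}\sqrt t\,\|S(t)-\Phi\,S_\RN(t)\|_{\mathcal L(L^\infty(\Omega))}=\kappa\in(0,\infty),
\end{equation}
with a formula for $\kappa$. This also holds for $N=2$ with Neumann conditions and $\Phi\equiv1$.

Section \ref{sec:N2} treats the remaining boundary conditions for $N=2$. The profile is now $\Phi_t=S(t)1$, and Theorem \ref{thm:kappa2} states that
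\begin{equation}\label{eq:intro3}
\lim_{t\to\infty}\log t\;\|S(t)-\Phi_t\,S_{\R^2}(t)\|_{\mathcal L(L^\infty(\Omega))}=\kappa_2\in(0,\infty),
\end{equation}
where $\kappa_2$ depends neither on the hole nor on the boundary conditions. The rates in \eqref{eq:intro2} and \eqref{eq:intro3} are attained by a fixed initial datum, and they cannot be improved by multiplying $U$ by any other function of $(x,t)$. If instead the past values of $U(0,\cdot)$ are used, then $u$ can be recovered up to $O(t^{-1}\log^2t)$, see Theorem \ref{thm:exp2}. We do not claim that the logarithms in the remainders of Theorems \ref{thm:exp} and \ref{thm:exp2} are optimal.

In Section \ref{sec:Lp} we apply \eqref{eq:intro1} to data in $L^p(\Omega)$ and to the heat kernel $k$. For $N\ge3$ and smooth holes we obtain, with $G$ the Gaussian,
\[
|k(x,y,t)-\Phi(x)\Phi(y)G(x-y,t)|\le C\,\Phi(x)\Phi(y)\,t^{-\frac{N+1}2},\qquad t\ge3,
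\]
and the exponent is optimal. For Dirichlet conditions, Ca\~nizo, G\'arriz and Quir\'os \cite{CGQ} prove this with $t^{-N/2-\sigma}$, for some $0<\sigma<1/2$ depending on $y$, under a logarithmic Sobolev hypothesis on the domain. They ask whether $\sigma$ can be taken independent of $y$, and they conjecture rates for data with a finite first moment. Corollary \ref{cor:kernel} answers the question and proves those rates, improving on them for $N=3,4$. Two appendices contain the elementary estimates.

Positive constants $c,C$ depend only on $\Omega$ and the boundary conditions, unless a subscript shows otherwise. The same applies to the constants implicit in $O(\cdot)$.

\section{Setting and preliminary results}\label{sec:prel}

We work under either of the following hypotheses.
\begin{itemize}
\item[(H1)] $\hole$ is the closure of a nonempty bounded open set with Lipschitz boundary, $\partial^D\Omega$ is a possibly empty union of components of $\partial\Omega$, and $0\le b\in L^\infty(\partial\Omega)$. We set $V=\{v\in H^1(\Omega): v=0 \text{ on }\partial^D\Omega\}$ and $a(v,w)=\int_\Omega\nabla v\cdot\nabla\bar w+\int_{\partial\Omega}b\,v\bar w$.
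\item[(H2)] $\hole$ is a compact set of positive capacity, $V=H^1_0(\Omega)$ and $a(v,w)=\int_\Omega\nabla v\cdot\nabla\bar w$.
\end{itemize}
Then $S(t)$ is the semigroup associated with the form $a$ on $V$. The $\theta$-boundary conditions of \cite{DR2} are included in (H1), with $b=\cot(\pi\theta/2)$ off $\partial^D\Omega$. The \emph{Neumann case} is (H1) with $\partial^D\Omega=\emptyset$ and $b=0$.

Let $V_{loc}$ be the set of functions $w$ such that $\eta w\in V$ for all $\eta\in C_c^\infty(\RN)$. We say that $w$ solves $(\lambda-\Delta)w=f$ \emph{with the boundary conditions} if $w\in V_{loc}$ and $\lambda\int_\Omega w\bar v+a(w,v)=\int_\Omega f\bar v$ for all $v\in V$ of bounded support. Note that
\begin{equation}\label{eq:const}
1\in V_{loc}\ \text{ and }\ a(1,1)=0\qquad\text{only in the Neumann case.}
\end{equation}

We write $\br x=1+|x|$ and $G(x,t)=(4\pi t)^{-N/2}e^{-|x|^2/4t}$. The symbol $\|\cdot\|$ denotes the norm of $\mathcal L(L^\infty(\Omega))$. We set
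\[
\nu=1\ \text{ if } N\ge3,\qquad \nu=2\ \text{ if } N=2 .
\]
The origin need not belong to the hole. We fix $r_0\geq1$ with $\hole\subset B(0,r_0)$, and a smooth function $\chi$ that vanishes on $B(0,2r_0)$ and equals $1$ outside $B_0:=B(0,3r_0)$.

The operators $S(t)$ are positive contractions in every $L^p(\Omega)$, and they have a symmetric kernel with
\begin{equation}\label{eq:gauss}
0\le k(x,y,t)\le Ct^{-N/2}e^{-c|x-y|^2/t},\qquad x,y\in\Omega,\ t>0.
\end{equation}
Under (H2) this follows from $k(x,y,t)\le G(x-y,t)$. Under (H1), $k$ is dominated by the Neumann kernel \cite[Chapter 4]{Ouh}, which satisfies \eqref{eq:gauss} because an exterior Lipschitz domain is inner uniform \cite[Theorem 3.10]{GS}. For a selfadjoint semigroup, \eqref{eq:gauss} extends to complex times: the kernel is holomorphic for $\operatorname{Re}z>0$ and, for each $\vartheta<\pi/2$,
\begin{equation}\label{eq:complex}
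|k(x,y,z)|\le C_\vartheta|z|^{-N/2}e^{-c_\vartheta|x-y|^2/|z|},\qquad|\arg z|\le\vartheta,
\end{equation}
see \cite[Section 3.4]{Dav} and \cite[Chapter 7]{Ouh}.

Let $\Sigma=\{\lambda\ne0:|\arg\lambda|\le3\pi/4\}$. For $\lambda\in\Sigma$ we put $\mu=\sqrt\lambda$, $\ell=\log(e+1/|\lambda|)$ and, with $c$ small enough,
\[
\bar g_\lambda(x)=|x|^{2-N}e^{-c|\mu||x|}\quad(N\ge3),\qquad
\bar g_\lambda(x)=\log\Big(e+\frac1{|\mu||x|}\Big)e^{-c|\mu||x|}\quad(N=2).
\]
The resolvent $R(\lambda)=\int_0^\infty e^{-\lambda t}S(t)\,dt$ extends holomorphically to $\mathbb C\setminus(-\infty,0]$ by rotating the ray of integration.

\begin{lemma}\label{lem:res}
Let $\lambda\in\Sigma$.
\begin{enumerate}
\item $|R(\lambda)f|\le C\,\bar g_\lambda*|f|$ for $f\in L^2(\Omega)+L^\infty(\Omega)$.
\item If $w,f\in L^\infty(\Omega)$ and $(\lambda-\Delta)w=f$ with the boundary conditions, then $w=R(\lambda)f$.
\end{enumerate}
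\end{lemma}

\begin{proof}
(i) Integrate along the ray $\arg z=-\frac12\arg\lambda$. On it $|\arg z|$ and $|\arg(\lambda z)|$ are at most $3\pi/8$, so \eqref{eq:complex} and Lemma \ref{lem:free}(i) give the bound.

(ii) By interior estimates, $\nabla w$ is bounded outside $B_0$. Let $\eta_n(x)=1-\chi(x/n)$, $n\geq2$. Then $\eta_nw\in V$ solves the equation with right hand side $f_n=\eta_nf-2\nabla\eta_n\cdot\nabla w-w\Delta\eta_n\in L^2(\Omega)$. Hence $\eta_nw=R(\lambda)f_n$. Since $f_n\to f$ pointwise and boundedly, (i) allows us to pass to the limit.
\end{proof}

To return to the time variable, let $\mathcal P_t$ be the upward contour formed by the rays $\{|\lambda|\ge1/t,\ \arg\lambda=\pm3\pi/4\}$ and the arc $\{|\lambda|=1/t\}\cap\Sigma$, and set
\[
\I[Y]=\frac1{2\pi i}\int_{\mathcal P_t}e^{\lambda t}\,Y(\lambda)\,d\lambda .
\]
Suppose that $v$ is continuous on $(0,\infty)$, integrable near $0$ and of polynomial growth, and that its Laplace transform $\hat v$ is holomorphic in $\mathbb C\setminus(-\infty,0]$ and $O(|\lambda|^{-1/2})$ as $|\lambda|\to\infty$ in $\Sigma$. The classical inversion formula then gives $v(t)=\I[\hat v]$. This applies to all the functions of $t$ considered below. In particular $u(x,t)=\I[R(\lambda)u_0(x)]$.

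On $\mathcal P_t$ the variable $z=\lambda t$ satisfies $|z|\ge1$ and $|e^z|\le Ce^{-|z|/2}$. Hence, for fixed $s,n,m\ge0$ and all $t>0$,
\begin{equation}\label{eq:inv}
|Y|\le|\lambda|^{-s}\ell^{\,n}|z|^m\ \text{ on }\mathcal P_t\quad\Longrightarrow\quad|\I[Y]|\le C_{s,n,m}\,t^{s-1}\log^n(e+t).
\end{equation}

We next construct the harmonic functions that replace $1$, $\log|x|$ and the coordinates $x_j$ in the presence of the hole.

\begin{lemma}\label{lem:harm}
There are unique real functions as below that are harmonic in $\Omega$, bounded on bounded sets, and satisfy the boundary conditions.
\begin{enumerate}
\item If $N\ge3$: $\Phi$ and $H=(H_1,\dots,H_N)$, with $|\Phi-1|+|H-x|\le C\br x^{2-N}$. For $N=3$ there is $c_\Omega\ge0$ such that $\Phi=1-c_\Omega/|x|+O(|x|^{-2})$ at infinity.
\item If $N=2$, in the Neumann case: $\Phi\equiv1$ and $H$, with $|H-x|\le C\br x^{-1}$.
\item If $N=2$, in any other case, and after a suitable translation: $\phi$ and $H$, with $|H-x|\le C\br x^{-1}$ and $\phi=\log(|x|/\rho)+O(|x|^{-2})$ at infinity for some $\rho>0$.
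\end{enumerate}
In cases (i) and (ii), the function $W:=H-x\Phi$ is bounded and not identically zero.
\end{lemma}

We set $c_\Omega=0$ for $N\neq3$. In case (iii) we always assume that the translation has been made.

\begin{proof}
\step1 Let $f\in C_c^\infty(\Omega)$ be real, with $\int f=0$ in case (ii). We find a bounded solution of $-\Delta v=f$ with the boundary conditions.

If $N\ge3$, the functions $v_\lambda=R(\lambda)f$, $\lambda>0$, satisfy $|v_\lambda|\le C_f\br x^{2-N}$ and $a(v_\lambda,v_\lambda)\le\int fv_\lambda\le C_f$. A weak limit as $\lambda\to0$ is a solution with $|v|\le C_f\br x^{2-N}$.

If $N=2$, consider $\{v\in V_{loc}:\nabla v\in L^2(\Omega)\}$. In case (iii), Rellich's theorem and \eqref{eq:const} give $\|v\|_{L^2(\Omega\cap B(0,r))}^2\le C_r\,a(v,v)$ on this space; under (H2) we apply Rellich's theorem to the extension by zero. In case (ii) the same inequality holds modulo constants. So $a$ is a Hilbert scalar product, and the Riesz theorem gives a solution $v$. Near infinity $v$ is harmonic with finite Dirichlet integral, so $v=\text{const}+O(|x|^{-1})$. For a cut-off $\eta$ equal to $1$ near $\hole$ we have $\eta v\in R(1)L^2(\Omega)$. As $\bar g_1\in L^2(\R^2)$, it follows that $v$ is bounded.

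\step2 For $P=1$, $x_j$ or $\log|x|$, apply Step 1 with $f=\Delta(\chi P)$, noting that $\int\Delta(\chi x_j)=0$. Then $\chi P+v$ is harmonic and satisfies the boundary conditions. This gives $\Phi$, $H_j$ and $\phi$; in case (ii) we subtract a constant from $H_j$. The behaviour at infinity follows from the expansion in spherical harmonics. For $N=3$, Green's formula gives $4\pi c_\Omega=a(\Phi,\Phi)\ge0$. The difference $v$ of two candidates satisfies $a(v,v)=\lim_{r\to\infty}\int_{|x|=r}v\,\partial_rv=0$. So it is constant, and then zero by its decay or by \eqref{eq:const}.

In case (iii) we have so far
\[
\phi=\log(|x|/\rho)-\frac{p\cdot x}{|x|^2}+O(|x|^{-2}),\qquad H=x-q+O(|x|^{-1}),
\]
for some $p,q\in\R^2$. By the symmetry of $a$, $\int_{|x|=r}(\phi\,\partial_rH_j-H_j\,\partial_r\phi)=0$ for $r>r_0$. As $r\to\infty$ this integral tends to $2\pi(q_j-p_j)$. Thus $p=q$, and it suffices to move the origin to $p$.

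\step3 The function $W=(H-x)+x(1-\Phi)$ is bounded. If $W\equiv0$, then $0=\Delta W=-2\nabla\Phi$. So $\Phi\equiv1$, we are in the Neumann case, and $H=x$. Testing the equation for $H_1$ with $(1-\chi)x_1$ gives $0=\int_\Omega\partial_1((1-\chi)x_1)=-|\hole|$, a contradiction.
\end{proof}

\section{Approximation of the resolvent on bounded data}\label{sec:res}

In this section $\|u_0\|_{L^\infty(\Omega)}\le1$. Let $g_\lambda$ be the Laplace transform of $G$. Then $F=g_\lambda*u_0$ is that of $U$, and we put $F_0=F(0)$ and $F_1=\nabla F(0)$. By Lemma \ref{lem:free}, for $\lambda\in\Sigma$,
\begin{equation}\label{eq:F}
|F|\le \frac C{|\lambda|},\qquad|\nabla F|\le \frac C{|\mu|},\qquad\|F-F_0-x\cdot F_1\|_{W^{1,\infty}(B(0,L))}\le C_L\,\ell .
\end{equation}

We begin with an approximation that uses only $\Phi$.

\begin{proposition}\label{prop:first}
If $N\ge3$, then for $\lambda\in\Sigma$ and $x\in\Omega$,
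\[
|R(\lambda)u_0-F+(1-\Phi)F_0|\le C\br x^{2-N}\min\{|\mu|^{-2},\br x|\mu|^{-1}\}.
\]
\end{proposition}

\begin{proof}
Put $D=F-F_0$. The function $\tilde w=F_0\Phi+\chi D$ is bounded and solves $(\lambda-\Delta)\tilde w=u_0+f$ with the boundary conditions, where
\[
f=-(1-\chi)u_0-2\nabla\chi\cdot\nabla D-D\Delta\chi+\lambda F_0(\Phi-\chi).
\]
By \eqref{eq:F}, $|f|\le C(|\mu|^{-1}1_{B_0}+\br x^{2-N})$. Lemma \ref{lem:res} gives $|\tilde w-R(\lambda)u_0|\le C\bar g_\lambda*|f|$, and by Lemma \ref{lem:free}(iii) this is bounded as in the statement. Finally, $\tilde w$ differs from $F-(1-\Phi)F_0$ by $(1-\chi)D$, which is at most $C\min\{|\mu|^{-2},|\mu|^{-1}\}1_{B_0}$ in modulus.
\end{proof}

For the next order we let the hole act on the far field as a point sink. For $N=2,3$ let $\Gamma$ be the fundamental solution of $-\Delta$ and let $m_\lambda=\Gamma-g_\lambda$. With $K_0$ the modified Bessel function,
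\[
4\pi m_\lambda=\frac{1-e^{-\mu|x|}}{|x|}\quad(N=3),\qquad 2\pi m_\lambda=-\log|x|-K_0(\mu|x|)\quad(N=2).
\]
These functions are continuous at the origin, with $4\pi m_\lambda(0)=\mu$ and $2\pi m_\lambda(0)=\log(\mu/2)+\gamma$ respectively, where $\gamma$ is Euler's constant. From the series of the exponential and from \eqref{eq:K0small},
\begin{equation}\label{eq:m}
\|m_\lambda-m_\lambda(0)\|_{W^{1,\infty}(B(0,L))}\le C_L|\lambda|\ell,\qquad|\lambda|\le1 .
\end{equation}
We choose $h,\alpha,\beta,\sigma$ according to the following table, in which $\tau=\rho^2e^{2\gamma}/4$. Terms multiplied by $\beta=0$ are omitted.
\[
\begin{array}{l|c|c|c|c}
&h&\alpha&\beta&\sigma(\lambda)\\ \hline
N\ge4,\text{ or $N=2$ Neumann}&\Phi&1&0&1\\
N=3&\Phi&1&4\pi c_\Omega&1+c_\Omega\mu\\[2pt]
N=2\text{, not Neumann}&\phi&-\log\rho&2\pi&\displaystyle-\frac2{\log(\tau\lambda)}+\frac{2\tau\lambda}{\tau\lambda-1}
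\end{array}
\]
In the last row $\sigma$ is holomorphic in $\mathbb C\setminus(-\infty,0]$ and bounded on $\Sigma$, see Appendix \ref{app:psi}. In all cases, Lemma \ref{lem:harm} gives
\begin{equation}\label{eq:tails}
|h-\chi(\alpha-\beta\Gamma)|\le C\br x^{-2},\qquad|H-\chi x|\le C\br x^{-1}.
\end{equation}
The function $\sigma$ has been chosen so that
\begin{equation}\label{eq:match}
|1-\sigma\,(\alpha-\beta m_\lambda(0))|\le C|\lambda|\ell,\qquad|\lambda|\le1 .
\end{equation}
Indeed, the expression inside the modulus equals $0$, $c_\Omega^2\lambda$ and $\tau\lambda\log(\tau\lambda)/(\tau\lambda-1)$ in the three rows. For the third we have used $\alpha-\beta m_\lambda(0)=-\frac12\log(\tau\lambda)$.

In the third row, $h-\alpha+\beta m_\lambda=-Q$, where by \eqref{eq:K0} and Lemma \ref{lem:harm}
\begin{equation}\label{eq:Q}
Q(x,\lambda):=K_0(\mu|x|)+\log\frac{|x|}\rho-\phi(x)=\log^+\frac1{|\mu||x|}-\log^+\frac1{|x|}+O(1).
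\end{equation}

\begin{proposition}\label{prop:second}
Let $N\ge2$, $\lambda\in\Sigma$ and
\[
w=F+\sigma F_0\,(h-\alpha+\beta m_\lambda)+F_1\cdot(H-x).
\]
Then $\|R(\lambda)u_0-w\|_{L^\infty(\Omega)}\le C\ell^{\,\nu}$. Moreover, $|w-\sigma F_0h-F_1\cdot H|\le C_L\ell$ in $\Omega\cap B(0,L)$.
\end{proposition}

\begin{proof}
We have $|m_\lambda|\le|\mu|$ for $N=3$, and $|Q|\le C+|\log|\mu||$ by \eqref{eq:Q}. So $w$ is bounded for each $\lambda$. For $|\lambda|\ge1$ both $w$ and $R(\lambda)u_0$ are $O(1)$, and so are $\sigma F_0$ and $F_1$. There is then nothing to prove, and we assume $|\lambda|\le1$.

\step1 Write $w=\sigma F_0h+F_1\cdot H+D$, where $D=F-\sigma F_0(\alpha-\beta m_\lambda)-x\cdot F_1$. Then
\[
D=(F-F_0-x\cdot F_1)+F_0\big[1-\sigma(\alpha-\beta m_\lambda(0))\big]+\sigma\beta F_0\,(m_\lambda-m_\lambda(0)).
\]
By \eqref{eq:F}, \eqref{eq:match} and \eqref{eq:m}, $\|D\|_{W^{1,\infty}(B(0,L))}\le C_L\ell$. This proves the second claim.

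\step2 The function $\tilde w=\sigma F_0h+F_1\cdot H+\chi D=w-(1-\chi)D$ is bounded. It satisfies the boundary conditions, since $h$ and $H$ do and $\chi$ vanishes near $\hole$. Away from the origin $(\lambda-\Delta)m_\lambda=\lambda\Gamma$, so that
\[
(\lambda-\Delta)D=u_0-\lambda\sigma F_0(\alpha-\beta\Gamma)-\lambda\,x\cdot F_1 .
\]
Therefore $(\lambda-\Delta)\tilde w=u_0+f$, with
\[
f=-(1-\chi)u_0-2\nabla\chi\cdot\nabla D-D\Delta\chi+\lambda\sigma F_0\big(h-\chi(\alpha-\beta\Gamma)\big)+\lambda F_1\cdot(H-\chi x).
\]
By Step 1, \eqref{eq:F} and \eqref{eq:tails}, $|f|\le C(\ell\,1_{B_0}+\br x^{-2}+|\mu|\br x^{-1})$. Lemmas \ref{lem:res} and \ref{lem:free}(ii) give $|\tilde w-R(\lambda)u_0|=|R(\lambda)f|\le C\ell^{\,\nu}$. Since $|w-\tilde w|\le C\ell$, the proof is complete.
\end{proof}

\section{Asymptotic behaviour for bounded data, $N\ge3$}\label{sec:N3}

We shall use without comment the bounds $|D^jU(x,t)|\le C_jt^{-j/2}\|u_0\|_{L^\infty(\Omega)}$. Our first theorem is equivalent to \eqref{eq:intro1}.

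\begin{theorem}\label{thm:point}
Let $N\ge3$ and $u_0\in L^\infty(\Omega)$. For all $x\in\Omega$ and $t>0$,
\[
|u(x,t)-\Phi(x)U(x,t)|\le C\|u_0\|_{L^\infty(\Omega)}\,\br x^{2-N}\min\Big\{1,\frac{\br x}{\sqrt t}\Big\}.
\]
In particular, $\|S(t)-\Phi S_\RN(t)\|\le Ct^{-1/2}$.
\end{theorem}

\begin{proof}
We write
\[
u-\Phi U=\big[u-U+(1-\Phi)U(0,t)\big]+(1-\Phi)\big(U(x,t)-U(0,t)\big).
\]
The first term satisfies the bound by Proposition \ref{prop:first} and \eqref{eq:inv}. The second does so because $|1-\Phi|\le C\br x^{2-N}$.
\end{proof}

Taking $u_0=1$ we see that $\Phi=\lim_{t\to\infty}S(t)1$. So $\Phi$ is the profile of \cite{DR0,DR2}, and $0\le\Phi\le1$.

The next two theorems also cover the Neumann case in the plane. For $N=3$ we write $G(r,t)$ for the value of $G$ at $|x|=r$, and define
\begin{equation}\label{eq:M}
M(x,t)=\int_{\R^3}\frac{|y|\,G(y,t)-(|x|+|y|)\,G(|x|+|y|,t)}{|x||y|}\,u_0(y)\,dy .
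\end{equation}
Since $rG(r,\cdot)$ has Laplace transform $e^{-\mu r}/4\pi$, that of $M$ is $4\pi m_\lambda F_0$. Thus
\begin{equation}\label{eq:M2}
M(x,t)=\frac{U(0,t)}{|x|}-4\pi\int_0^tG(x,t-s)U(0,s)\,ds .
\end{equation}
Letting $x\to0$ in \eqref{eq:M} gives $M(0,t)=\int\big(\frac{|y|}{2t}-\frac1{|y|}\big)G(y,t)u_0(y)\,dy$. Recall that $c_\Omega=0$ for $N\ne3$, so that $M$ is needed only for $N=3$.

\begin{theorem}\label{thm:exp}
Let $N\ge3$, or $N=2$ in the Neumann case. Uniformly for $\|u_0\|_{L^\infty(\Omega)}\le1$, $x\in\Omega$ and $t\ge2$,
\begin{equation}\label{eq:exp}
u=U-(1-\Phi)\,U(0,t)+(H-x)\cdot\nabla U(0,t)+c_\Omega\Phi\,M+O(t^{-1}\log^\nu t).
\end{equation}
Consequently, with $\mathcal Z(x,t)=W(x)\cdot\nabla U(0,t)+c_\Omega\Phi(x)M(0,t)$,
\begin{equation}\label{eq:inner}
u-\Phi U=\mathcal Z+\begin{cases}O(t^{-1}\log^\nu t)&\text{if } N\ne3,\\ O(t^{-1}(\log t+|x|))&\text{if } N=3.\end{cases}
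\end{equation}
\end{theorem}

\begin{proof}
For $N\ne3$, \eqref{eq:exp} follows from Proposition \ref{prop:second} by applying $\I$ and \eqref{eq:inv}. For $N=3$ put $n_\lambda=4\pi m_\lambda$. Since $\operatorname{Re}\mu>0$, we have $|n_\lambda|\le|\mu|$ and $|n_\lambda-\mu|\le|\lambda||x|/2$. Now
\[
(1+c_\Omega\mu)(\Phi-1+c_\Omega n_\lambda)=\Phi-1+c_\Omega\Phi\,n_\lambda+\big[c_\Omega(\Phi-1)(\mu-n_\lambda)+c_\Omega^2\mu\,n_\lambda\big].
\]
The bracket is $O(|\lambda|)$, so its product with $F_0$ is $O(1)$. Applying $\I$ again gives \eqref{eq:exp}. The same bounds on $n_\lambda$ and \eqref{eq:inv} yield
\begin{equation}\label{eq:Mb}
|M(x,t)|\le Ct^{-1/2},\qquad|M(x,t)-M(0,t)|\le C|x|/t .
\end{equation}

By \eqref{eq:exp}, and up to $O(t^{-1}\log^\nu t)$, the difference $u-\Phi U-\mathcal Z$ equals
\[
(1-\Phi)\big(U(x,t)-U(0,t)-x\cdot\nabla U(0,t)\big)+c_\Omega\Phi\,\big(M(x,t)-M(0,t)\big).
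\]
The first term is at most $C|1-\Phi||x|^2/t$ in modulus. Together with \eqref{eq:Mb}, this proves \eqref{eq:inner}.
\end{proof}

We can now compute the size of the error.

\begin{theorem}\label{thm:kappa}
Let $N\ge3$, or $N=2$ in the Neumann case. Define $\kappa=\sup_{x\in\Omega}\kappa(x)$, where
\[
\kappa(x)=\int_\RN\Big|\frac{W(x)\cdot y}2+c_\Omega\Phi(x)\Big(\frac{|y|}2-\frac1{|y|}\Big)\Big|\,G(y,1)\,dy .
\]
Then $0<\pi^{-1/2}\sup_\Omega|W|\le\kappa<\infty$, and $\kappa=\pi^{-1/2}\sup_\Omega|W|$ if $N\ne3$. Moreover:
\begin{enumerate}
\item $\displaystyle\lim_{t\to\infty}\sqrt t\,\|S(t)-\Phi S_\RN(t)\|=\kappa$.
\item If $|\omega|=1$ and $u_0(y)=\sgn(\omega\cdot y)$, then $\sqrt t\,(u-\Phi U)\to\pi^{-1/2}\,\omega\cdot W$ uniformly on bounded subsets of $\Omega$.
\item For every family $\Psi_t\in L^\infty(\Omega)$, $\displaystyle\liminf_{t\to\infty}\sqrt t\,\|S(t)-\Psi_tS_\RN(t)\|\ge\pi^{-1/2}\sup_\Omega|W|$.
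\end{enumerate}
\end{theorem}

\begin{proof}
The first assertions follow from Lemma \ref{lem:harm}, the symmetry $y\mapsto-y$, and the identity $\int\frac12|y_1|G(y,1)\,dy=\pi^{-1/2}$.

\step1 By scaling,
\begin{equation}\label{eq:Z}
\sqrt t\,\mathcal Z(x,t)=\int_\RN\Big[\frac{W(x)\cdot y}2+c_\Omega\Phi(x)\Big(\frac{|y|}2-\frac1{|y|}\Big)\Big]G(y,1)\,u_0(\sqrt t\,y)\,dy .
\end{equation}
The only constraint on $u_0(\sqrt t\,\cdot)$, besides its size, is that it vanishes on $t^{-1/2}\hole$, a set that shrinks to a point. So for each $x$ the supremum of $\sqrt t\,|\mathcal Z(x,t)|$ over $\|u_0\|_{L^\infty(\Omega)}\le1$ is at most $\kappa(x)$, and it tends to $\kappa(x)$. By \eqref{eq:inner}, this proves (i) for $N\ne3$. For $N=3$ it proves that the lower limit is at least $\kappa$, and that for each $L$ the error in $\Omega\cap B(0,L)$ is at most $(\kappa+o(1))t^{-1/2}$.

\step2 Let $N=3$ and $|x|\ge L\ge3r_0$. There $1-\Phi=c_\Omega/|x|+O(|x|^{-2})$ and $H-x=O(|x|^{-1})$. By \eqref{eq:exp} and \eqref{eq:Mb},
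\[
u-\Phi U=c_\Omega\Big[\frac{U(x,t)-U(0,t)}{|x|}+M(x,t)\Big]+O\big(L^{-1}t^{-1/2}+t^{-1}\log t\big).
\]
By \eqref{eq:M}, the bracket equals $t^{-1/2}\int\Theta(\xi,y)u_0(\sqrt t\,y)\,dy$, where $\xi=x/\sqrt t$ and
\[
\Theta(\xi,y)=\frac{G(|\xi|+|y|,1)}{|\xi|}\Big[e^{(|\xi||y|+\xi\cdot y)/2}-1-\frac{|\xi|}{|y|}\Big].
\]
With $\omega=\xi/|\xi|$, put
\[
\Theta_0(y)=\Big(\frac{|y|+\omega\cdot y}2-\frac1{|y|}\Big)G(y,1),\qquad J=\int_{\R^3}|\Theta_0| .
\]
We claim that $\int|\Theta(\xi,y)|\,dy\le J$. From $e^s\ge1+s$ and $G(|\xi|+|y|,1)\le G(y,1)$, the negative parts satisfy $\Theta^-\le\Theta_0^-$. Using \eqref{eq:M2} with $u_0\equiv1$ in $\R^3$, we also get
\[
\int\Theta(\xi,y)\,dy=\frac1{|\xi|}-4\pi\int_0^1G(\xi,s)\,ds=4\pi\int_1^\infty G(\xi,s)\,ds\le\frac1{\sqrt\pi}=\int\Theta_0 .
\]
The claim follows, since $|\Theta|=\Theta+2\Theta^-$.

As $|x|\to\infty$ we have $W(x)-c_\Omega x/|x|\to0$ and $\Phi(x)\to1$, so $\kappa(x)\to c_\Omega J$. Hence $c_\Omega J\le\kappa$, and the upper limit in (i) is at most $\kappa+C/L$. Letting $L\to\infty$ proves (i).

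\step3 Part (ii) follows from \eqref{eq:inner} and \eqref{eq:Z}, since the even part of the integrand does not contribute in the limit.

For (iii), let $d(t)=\|S(t)-\Psi_tS_\RN(t)\|$. Testing on $u_0=1$ and using $S_\RN(t)1_\Omega=1-O(t^{-N/2})$, we find
\begin{equation}\label{eq:mult}
\|\Psi_t-S(t)1\|_{L^\infty(\Omega)}\le(1+o(1))\,d(t)+Ct^{-N/2}.
\end{equation}
By (i), it follows that $\|\Psi_t-\Phi\|_{L^\infty(\Omega)}\le C(d(t)+t^{-1/2})$ for large $t$. For the datum in (ii) we have $|U|\le C_Lt^{-1/2}$ in $B(0,L)$. Therefore $|u-\Phi U|\le(1+o(1))d(t)+C_L/t$ there, and (iii) follows from (ii).
\end{proof}

\begin{remark}
For Dirichlet conditions outside the unit ball, $\Phi=1-|x|^{2-N}$ and $H=x(1-|x|^{-N})$. Hence
\[
\kappa=\frac2{(N-1)\sqrt\pi}\Big(\frac{N-3}{N-1}\Big)^{\frac{N-3}2},\qquad N\ge4 .
\]
For $N=3$ and $s=1/|x|$ we have $\kappa(x)\le(1-s)(J+s\pi^{-1/2})\le J$. Integrating in polar coordinates, with $E_1(r)=\int_r^\infty e^{-s}\,ds/s$,
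\[
\kappa=J=\pi^{-1/2}\Big(3e^{-1/4}-1+\tfrac14E_1(\tfrac14)\Big)\approx0.901 .
\]
\end{remark}

\section{Asymptotic behaviour for bounded data, $N=2$}\label{sec:N2}

In this section $N=2$ and we exclude the Neumann case. Let $\psi$ be the probability density on $(0,\infty)$ given by
\begin{equation}\label{eq:psi}
\psi(t)=\int_0^\infty\frac{e^{-st}}{\pi^2+\log^2s}\,ds ,
\end{equation}
and recall that $\tau=\rho^2e^{2\gamma}/4$. The strength of the sink produced by the hole will be $2\pi A(t)$, where
\[
A(t)=2U(0,t)-2\int_0^{t/\tau}\psi(s)\,U(0,t-\tau s)\,ds .
\]
By Appendix \ref{app:psi}, the Laplace transform of $A$ is $\sigma F_0$.

\begin{theorem}\label{thm:exp2}
Uniformly for $\|u_0\|_{L^\infty(\Omega)}\le1$, $x\in\Omega\setminus\{0\}$ and $t\ge2$,
\begin{multline*}
u(x,t)=U(x,t)-2\pi\int_0^tG(x,t-s)A(s)\,ds+\Big(\phi(x)-\log\frac{|x|}\rho\Big)A(t)\\
+(H(x)-x)\cdot\nabla U(0,t)+O(t^{-1}\log^2t).
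\end{multline*}
In $\Omega\cap B(0,L)$ we have $|u-\phi A(t)-H\cdot\nabla U(0,t)|\le C_Lt^{-1}\log^2t$.
\end{theorem}

\begin{proof}
In Proposition \ref{prop:second} we have $w=F-\sigma F_0Q+F_1\cdot(H-x)$, with $Q$ as in \eqref{eq:Q} and $K_0(\mu|x|)=2\pi g_\lambda(x)$. Apply $\I$ to the two estimates of that proposition and use \eqref{eq:inv}.
\end{proof}

We now derive the analogue of \eqref{eq:old}. Let $\Phi_t=S(t)1$ and
\[
\E(x,t)=4\pi\int_0^tG(x,t-s)\,\big(U(x,t)-U(0,s)\big)\,ds,\qquad x\neq0 .
\]
For Dirichlet conditions $\Phi_t$ is a survival probability, and its leading behaviour, which we recover in \eqref{eq:Phit}, is known \cite{Hunt,Uch}.

\begin{theorem}\label{thm:log}
Uniformly for $\|u_0\|_{L^\infty(\Omega)}\le1$, $x\in\Omega\setminus\{0\}$ and large $t$, we have $|\E|\le C$ and
\begin{align}
u(x,t)&=\Phi_t(x)\Big(U(x,t)+\frac{\E(x,t)}{\log t}\Big)+O\Big(\frac1{\log^2t}\Big),\label{eq:log}\\
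\Phi_t(x)&=\min\Big\{1,\frac{2\log\br x}{\log t}\Big\}+O\Big(\frac1{\log t}\Big).\label{eq:Phit}
\end{align}
Moreover,
\begin{equation}\label{eq:local}
\Big|u(x,t)-\frac{2\phi(x)}{\log t}\,U(0,t)\Big|\le\frac{C_L}{\log^2t},\qquad x\in\Omega\cap B(0,L).
\end{equation}
\end{theorem}

\begin{proof}
Put $T=\log(t/\tau)$, $\xi=x/\sqrt t$ and $z=\lambda t$, with $\lambda\in\mathcal P_t$.

\step1 We claim that
\begin{equation}\label{eq:sigma}
\sigma(\lambda)=\frac2T+\frac{2\log z}{T^2}+O\big(|z|\,T^{-3}\big).
\end{equation}
If $|z|\le\sqrt t$, then $|\log z|\le\frac34T$ and $\sigma=2/(T-\log z)+O(|z|/t)$, which gives \eqref{eq:sigma}. If $|z|\ge\sqrt t$, then $T^3\le C|z|^{1/2}$, and \eqref{eq:sigma} holds because $\sigma$ is bounded. By \eqref{eq:inv},
\[
A(t)=\I[\sigma F_0]=\frac2T\,U(0,t)+O(T^{-2}).
\]
So \eqref{eq:local} follows from Theorem \ref{thm:exp2}.

\step2 Let $Q_t=Q(x,1/t)$ and $q=2Q_t/T$. By \eqref{eq:Q},
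\begin{equation}\label{eq:Qt}
Q_t=\log^+\big(\sqrt t/\br x\big)+O(1),
\end{equation}
so $q$ is bounded. Write $Q=Q_t+\delta$, where $\delta=K_0(|\xi|\sqrt z)-K_0(|\xi|)$. Integrating \eqref{eq:K0} along the path $\zeta=|\xi|z^{s/2}$, $0\le s\le1$, we get
\begin{equation}\label{eq:delta}
|\delta|\le C|\log z|,\qquad|2\delta+\log z|\le C|\xi||z| .
\end{equation}
Multiplying \eqref{eq:sigma} by $Q$ then yields
\begin{equation}\label{eq:sQ}
\sigma Q=\frac{2Q}T+\frac{q\log z}T+O\big(|z|^2T^{-2}\big)=q+O\big(|z|^2T^{-1}\big).
\end{equation}

By Theorem \ref{thm:exp2}, $u=U-\I[\sigma QF_0]+O(t^{-1/2})$. For the datum $1_\Omega$ we have $U=1+O(1/t)$ and $F_0=1/\lambda+O(\ell)$. Hence
\[
\Phi_t=1-\I[\sigma Q/\lambda]+O(t^{-1/2})=1-q+O(1/T).
\]
With \eqref{eq:Qt}, this proves \eqref{eq:Phit}.

\step3 Fix $(x,t)$ and set $Y(\lambda)=F_0(\lambda)-U(x,t)/\lambda$. Then $|Y|\le C/|\lambda|$ and
\[
\I[Y]=U(0,t)-U(x,t)=O(\min\{1,|\xi|\}).
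\]
Let $\E_0=\I[Y\log z]$, which is $O(1)$. By Step 2,
\begin{equation}\label{eq:diff}
u-\Phi_tU=-\I[\sigma QY]+O(t^{-1/2})=-\frac2T\,\I[QY]-\frac qT\,\E_0+O(T^{-2}).
\end{equation}
Since $K_0(\mu|x|)=2\pi g_\lambda(x)$, we have
\[
\E=-2\I[K_0(\mu|x|)\,Y]=-2K_0(|\xi|)\,\I[Y]-2\I[\delta Y].
\]
By \eqref{eq:delta} it follows that $|\E|\le C$, and that $|\E-\E_0|\le C|\xi|\log(e/|\xi|)$ for $|\xi|\le1$. As $|Q_t|\le C+\log^+(1/|\xi|)$, the product $Q_t(\E-\E_0)$ is bounded for all $\xi$. Thus
\[
q\,\E_0=q\,\E+O(1/T).
\]
Also $|x|\,|\log(|x|/\rho)-\phi(x)|$ is bounded in $\Omega$, so $-2\I[QY]=\E+O(t^{-1/2})$. Substituting in \eqref{eq:diff},
\[
u-\Phi_tU=\frac{1-q}T\,\E+O(T^{-2}).
\]
Since $1-q=\Phi_t+O(1/T)$ and $T=\log t+O(1)$, this is \eqref{eq:log}.
\end{proof}

By scaling, $\E(x,t)=\int_{\R^2}\Theta_2(x/\sqrt t,y)\,u_0(\sqrt t\,y)\,dy$, where
\[
\Theta_2(\xi,y)=E_1\Big(\frac{|\xi|^2}4\Big)G(\xi-y,1)-\frac1{2\pi}\,e^{-(|\xi|^2+|y|^2)/4}K_0\Big(\frac{|\xi||y|}2\Big).
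\]
The second term comes from $4\pi\int_0^1G(\xi,1-s)G(y,s)\,ds$ through the substitution $v=s/(1-s)$.

\begin{theorem}\label{thm:kappa2}
The constant $\kappa_2=\sup_{\xi\ne0}\int_{\R^2}|\Theta_2(\xi,y)|\,dy$ is finite and positive, and:
\begin{enumerate}
\item $\displaystyle\lim_{t\to\infty}\log t\;\|S(t)-\Phi_tS_{\R^2}(t)\|=\kappa_2$.
\item If $u_0(y)=\sgn y_1$ and $\xi\neq0$, then $(\log t)\,(u-\Phi_tU)(\sqrt t\,\xi,t)\to E_1(|\xi|^2/4)\operatorname{erf}(\xi_1/2)$.
\item For every family $\Psi_t\in L^\infty(\Omega)$, $\displaystyle\liminf_{t\to\infty}\log t\;\|S(t)-\Psi_tS_{\R^2}(t)\|\ge\kappa_2/2$.
\end{enumerate}
\end{theorem}

\begin{proof}
The proof of $|\E|\le C$ applies to every $x\ne0$ and to every datum in the unit ball of $L^\infty(\R^2)$. Hence $\kappa_2<\infty$. The second term of $\Theta_2$ is even in $y$, so
\[
\int\Theta_2(\xi,y)\sgn y_1\,dy=E_1(|\xi|^2/4)\operatorname{erf}(\xi_1/2).
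\]
In particular $\kappa_2>0$.

By \eqref{eq:log} and $0\le\Phi_t\le1$, the upper limit in (i) is at most $\kappa_2$. Now fix $\xi\ne0$. Then $\Phi_t(\sqrt t\,\xi)\to1$ by \eqref{eq:Phit}, and $t^{-1/2}\hole$ shrinks to a point. Evaluating \eqref{eq:log} at $x=\sqrt t\,\xi$ proves (ii). Doing the same with $u_0(y)=\sgn\Theta_2(\xi,y/\sqrt t)$ shows that the lower limit in (i) is at least $\int|\Theta_2(\xi,y)|\,dy$. This proves (i).

Finally, let $d(t)$ be the norm in (iii). The bound \eqref{eq:mult} still holds, and it gives $\|S(t)-\Phi_tS_{\R^2}(t)\|\le(2+o(1))d(t)+C/t$. So (iii) follows from (i).
\end{proof}

\begin{remark}
Although $u$ tends to zero on bounded sets, the complexity described in \cite{VZ} survives in the plane. By \eqref{eq:local}, the limit points of $\frac12(\log t)\,u(\cdot,t)$, for uniform convergence on bounded sets, are exactly the functions $s\phi$ with $\liminf U(0,t)\le s\le\limsup U(0,t)$. By \eqref{eq:log} and \eqref{eq:Phit}, $u(\sqrt t\,\cdot,t)$ and $U(\sqrt t\,\cdot,t)$ have the same limit points, locally uniformly in $\R^2\setminus\{0\}$.
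\end{remark}

\section{Asymptotic behaviour for data in $L^p(\Omega)$ and the heat kernel}\label{sec:Lp}

In this section $N\ge3$, and $\Phi$ is extended by zero to the hole.

\begin{theorem}\label{thm:Lp}
For $1\le p\le q\le\infty$, $u_0\in L^p(\Omega)$ and $t>0$,
\[
\|S(t)u_0-\Phi\,S_\RN(t)(\Phi u_0)\|_{L^q(\Omega)}\le C\,t^{-\frac N2(\frac1p-\frac1q)-\frac12}\,\|u_0\|_{L^p(\Omega)} .
\]
The power of $t$ is optimal, as $t\to\infty$, if $q=\infty$ or $p=1$.
\end{theorem}

\begin{proof}
Let $P(t)=\Phi S_\RN(t)\Phi$ and $\mathcal D(t)=S(t)-P(t)$. In $\RN$ we have $0\le1-\Phi\le1-\Phi^2\le C\br x^{-1}$, so
\[
\|S_\RN(t)(1-\Phi^2)\|_{L^\infty(\RN)}\le Ct^{-1/2}.
\]
With Theorem \ref{thm:point}, this gives the estimate for $p=q=\infty$. The kernel of $\mathcal D(t)$ is symmetric, so it also holds for $p=q=1$. Next,
\[
\mathcal D(2t)=S(t)\mathcal D(t)+\mathcal D(t)P(t)-\Phi\,S_\RN(t)\,(1-\Phi^2)\,S_\RN(t)\,\Phi .
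\]
By \eqref{eq:gauss} and the two previous cases, each term maps $L^1$ into $L^\infty$ with norm at most $Ct^{-(N+1)/2}$. The remaining cases follow by the Riesz--Thorin theorem.

For the optimality, fix $x\in\Omega$ and a unit vector $\omega$ with $\omega\cdot W(x)>0$. Take $u_0(y)=\sgn(\omega\cdot y)1_{\{|y|\le\sqrt t\}}$, so that $\|u_0\|_{L^p(\Omega)}\le Ct^{N/2p}$. By \eqref{eq:inner} and \eqref{eq:Z}, $\sqrt t\,(u-\Phi U)(x,t)$ has a positive limit. Moreover $1-\Phi=c_\Omega\br y^{-1}+O(\br y^{-2})$, and $u_0$ is odd outside a fixed ball. Hence $S_\RN(t)((1-\Phi)u_0)(x)=O(\br x/t)$. Thus $\liminf\sqrt t\,\mathcal D(t)u_0(x)>0$, which settles the case $q=\infty$. The case $p=1$ follows by duality.
\end{proof}

To obtain estimates that vanish on the Dirichlet boundary, we assume that
\begin{equation}\label{eq:hyp}
k(x,y,1)\le C\,\Phi(x)\,e^{-c|x-y|^2},\qquad x,y\in\Omega .
\end{equation}
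For a smooth boundary, Hopf's lemma gives $\Phi\ge c\min\{1,\operatorname{dist}(x,\partial^D\Omega)\}$. So \eqref{eq:hyp} holds for Dirichlet conditions in a $C^{1,1}$ domain, by the bound $k(x,y,1)\le C\min\{1,\operatorname{dist}(x,\partial\Omega)\}e^{-c|x-y|^2}$ of \cite{Zha}. It also holds in the setting of \cite{DR2}, by the bound $|\nabla_xk(x,y,1)|\le Ce^{-c|x-y|^2}$ of \cite[Theorem 2.2]{Mor}.

\begin{corollary}\label{cor:kernel}
Assume \eqref{eq:hyp}. For $x,y\in\Omega$ and $t\ge3$,
\[
|k(x,y,t)-\Phi(x)\Phi(y)G(x-y,t)|\le C\,\Phi(x)\Phi(y)\,t^{-\frac{N+1}2}.
\]
Consequently, if $\br yu_0\in L^1(\Omega)$ and $m_{u_0}=\int_\Omega\Phi u_0$, then
\[
|u(x,t)-m_{u_0}\Phi(x)G(x,t)|\le C\,\Phi(x)\,t^{-\frac{N+1}2}\int_\Omega\br y\,\Phi(y)|u_0(y)|\,dy .
\]
\end{corollary}

\begin{proof}
By Theorem \ref{thm:Lp} with $p=1$, $q=\infty$, and the bounds on the derivatives of $G$,
\[
\big|k(x',y',t-2)-\Phi(x')\Phi(y')G(x-y,t)\big|\le Ct^{-\frac{N+1}2}\big(1+|x-x'|+|y-y'|\big).
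\]
Multiply by $k(x,x',1)\,k(y,y',1)$ and integrate in $x'$ and $y'$. On the left we use the semigroup property and $S(1)\Phi=\Phi$, which holds because $\lambda R(\lambda)\Phi=\Phi$ by Lemma \ref{lem:res}(ii). On the right we use \eqref{eq:hyp}. This proves the first estimate. The second follows from $|G(x-y,t)-G(x,t)|\le C|y|t^{-(N+1)/2}$.
\end{proof}

The rates conjectured in the introduction of \cite{CGQ} for the second estimate are $t^{-7/4}$ for $N=3$, $t^{-5/2}\log t$ for $N=4$, and $t^{-(N+1)/2}$ for $N\ge5$. Corollary \ref{cor:kernel} contains all three.

\appendix

\section{Estimates in the whole space}

\begin{lemma}\label{lem:free}
Let $\lambda\in\Sigma$.
\begin{enumerate}
\item For fixed $c'>0$, and if the constant $c$ in $\bar g_\lambda$ is small enough, the integral
\[
\int_0^\infty s^{-(N+j)/2}e^{-c'(|\lambda|s+|x|^2/s)}\,ds
\]
is at most $C\bar g_\lambda(x)$ for $j=0$, and at most $C|x|^{2-N-j}e^{-c|\mu||x|}$ for $j=1,2$. The same bounds hold for $|D^jg_\lambda(x)|$.
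\item We have $\|\bar g_\lambda\|_{L^1}\le C|\lambda|^{-1}$ and
\[
\bar g_\lambda*1_{B_0}\le C\ell^{\,\nu-1},\qquad\bar g_\lambda*\br\cdot^{-1}\le C|\mu|^{-1},\qquad\bar g_\lambda*\br\cdot^{-2}\le C\ell^{\,\nu}.
\]
\item If $N\ge3$, then
\[
\bar g_\lambda*\big(|\mu|^{-1}1_{B_0}+\br\cdot^{2-N}\big)(x)\le C\br x^{2-N}\min\{|\mu|^{-2},\br x|\mu|^{-1}\}.
\]
\item The estimates \eqref{eq:F} hold.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply $|\lambda|s+|x|^2/s\ge2|\mu||x|$ to half of the exponent, and substitute $s=|x|^2s'$ in the remaining integral. For $g_\lambda$, first rotate the ray of integration as in Lemma \ref{lem:res}.

(ii) The convolution of two nonnegative, radially nonincreasing functions is largest at the origin. There the bounds follow by integrating in polar coordinates.

(iii) We first treat $\br\cdot^{2-N}$. On $|y|\ge|x|/2$ we have both $\br y^{2-N}\le C\br x^{2-N}$ and $\br y^{2-N}\le C\br x^{3-N}\br y^{-1}$, and (ii) applies. The region $|y|\le|x|/2$ contributes at most $C\br x^{2-N}|x|^2e^{-c|\mu||x|/2}$, which satisfies the bound as well.

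Since $1_{B_0}\le C\br\cdot^{2-N}$ and $\bar g_\lambda\le|x|^{2-N}$, we now get $\bar g_\lambda*1_{B_0}\le C\br x^{2-N}\min\{1,|\mu|^{-2}\}$. It remains to note that $\min\{|\mu|^{-1},|\mu|^{-3}\}\le|\mu|^{-2}$.

(iv) The first two bounds follow from (i). For $|x|\le L$, splitting the convolution at $|y|=2L$,
\[
|\nabla F(x)-\nabla F(0)|\le C\int_{|y|\le3L}|y|^{1-N}\,dy+CL\int_{|y|\ge2L}|y|^{-N}e^{-c|\mu||y|/2}\,dy\le C_L\ell .
\]
Integrating from $0$ to $x$ completes the proof of the third.
\end{proof}

We also use the following standard properties of $K_0$. In the sector $|\arg\zeta|\le3\pi/8$,
\begin{equation}\label{eq:K0}
K_0(\zeta)=\log^+\frac1{|\zeta|}+O(1),\qquad\zeta K_0'(\zeta)=-1+O(\min\{1,|\zeta|\}).
\end{equation}
If in addition $|\zeta|\le L$, then
\begin{equation}\label{eq:K0small}
\Big|K_0(\zeta)+\log\frac\zeta2+\gamma\Big|+|\zeta K_0'(\zeta)+1|\le C_L|\zeta|^2\log\Big(e+\frac1{|\zeta|}\Big).
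\end{equation}

\section{The memory kernel in the plane}\label{app:psi}

Integrals like \eqref{eq:psi} are classical in the study of heat flow outside a cylinder \cite{CJ}. By Fubini's theorem,
\[
\int_0^\infty\psi(t)\,dt=\int_0^\infty\frac{ds}{s(\pi^2+\log^2s)}=1,\qquad
\hat\psi(\zeta)=\int_0^\infty\frac{ds}{(\zeta+s)(\pi^2+\log^2s)} .
\]
The function $1/\log\zeta-1/(\zeta-1)$ is holomorphic in $\mathbb C\setminus(-\infty,0]$, because the poles at $\zeta=1$ cancel. It is bounded near $0$ and tends to $0$ at infinity. Its value above the point $-s$ of the cut minus its value below is $-2\pi i/(\pi^2+\log^2s)$. Cauchy's formula on a keyhole contour therefore gives
\[
\hat\psi(\zeta)=\frac1{\log\zeta}-\frac1{\zeta-1}.
\]
Hence the function in the last row of the table of Section \ref{sec:res} is $\sigma(\lambda)=2(1-\hat\psi(\tau\lambda))$, and $\hat A=\sigma F_0$. Finally, $|\zeta+s|\ge s/\sqrt2$ for $\zeta\in\Sigma$ and $s>0$, so $|\hat\psi|\le\sqrt2$ and $\sigma$ is bounded on $\Sigma$.

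\end{document}
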